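\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{acorollary}[atheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

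\title[Multiplicity-Free Estimates for Dunkl Riesz Transforms]{Hardy Inequalities and Multiplicity-Free Estimates for Dunkl Riesz Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42B20; Secondary 26D10, 60G44, 33C52}
\keywords{Dunkl Riesz transforms, Hardy inequalities, martingale transforms, dimension-free estimates}

\begin{document}

\begin{abstract}
We prove $L^p$ estimates for the vector of Dunkl Riesz transforms which are uniform in the multiplicity function. For $p\ge2$ its norm is at most $C(p+\sqrt p\,\min\{\log h,\,p+\log r\})$, where $C$ is absolute and $h$ and $r$ are the largest Coxeter number and the largest rank of an irreducible component of the root system. For every root system with $r\le e^p$ this is the best possible multiplicity-free bound, up to the value of $C$. In particular, in each dimension $n\geq2$ the worst-case norm grows like $p^{3/2}$ as $p\to\infty$. For $1<p<2$ we show that no dimension-free vector estimate holds, and we find the worst-case growth $n^{1/p-1/2}$ up to logarithms. The upper bounds combine martingale transforms with a Hardy inequality which remains valid for arbitrarily small multiplicities.
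\end{abstract}

\maketitle

\section{Introduction}

This paper studies how the $L^p$ norm of the Dunkl Riesz transforms depends on the root system and on the multiplicity function. In the Euclidean setting the Riesz vector is bounded on $L^p(\R^n)$, $1<p<\infty$, with a norm that is independent of $n$ and of order $p^*=\max\{p,p'\}$. One way to see this is the probabilistic representation of Gundy and Varopoulos \cite{GV}, which turns the problem into an inequality for martingale transforms.

The Dunkl operators \cite{Dunkl} add to the partial derivatives a sum of difference quotients, one for each reflection of a root system $\RR\subset\R^n$, weighted by a multiplicity function $\kappa\geq 0$. The associated Riesz transforms were introduced in \cite{TX}, and their $L^p$ boundedness for all root systems is proved in \cite{AS}. They are contractions on $L^2$ for all $\RR$ and $\kappa$. For $p\ne2$ and general inputs, however, the known estimates deteriorate like a power of either the multiplicities or the number of roots. We remove the first dependence and reduce the second to a logarithm. We also show that the Euclidean picture does not survive unchanged: linear growth in $p$ fails, and so does the dimension-free vector estimate below $2$.

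\subsection{Main results and technical novelties}

Roots are normalized by $|\alpha|^2=2$, and $dw$ is the Dunkl measure. Write
\[
\bR=(R_1,\dots,R_n)=-\nabla_\kappa(-\Delta_\kappa)^{-1/2},
\qquad R_\xi=\sum_j\xi_jR_j\quad(|\xi|=1).
\]
We denote by $\|\bR\|_p$ the norm of $\bR$ from $L^p(dw)$ to $L^p(dw;\ell^2_n)$, and by $\|R_\xi\|_p$ the norm of $R_\xi$ on $L^p(dw)$. Unless they carry subscripts, $C$ and $c$ are positive absolute constants.

Hejna \cite{Hejna} proved that $\|\bR\|_p\le144(p^*-1)(\sum_{\alpha\in\RR}\kappa(\alpha)+2^7)$ for $1<p<\infty$. D'Emilio and Wick \cite{DW} extended the method of Gundy and Varopoulos to the Dunkl process and obtained
\begin{equation}\label{eq:DW}
\|\bR\|_p\le2(p-1)\Theta_\kappa\quad(p\ge2),
\qquad
\Theta_\kappa:=\Big\|I+\sum_{\alpha\in\RR_+}\kappa(\alpha)\,\alpha\otimes\alpha\Big\|_{\mathrm{op}}^{1/2}.
\end{equation}
They also proved a similar scalar bound for all $p$, and constants free of $\RR$ and $\kappa$ for invariant functions and for $n=1$. Their argument leaves open the vector estimate for $p<2$. At the endpoint, Mukherjee \cite{Muk} adapted the obstacle method of \cite{OSS} and proved that $\bR$ has weak type $(1,1)$ with constant $|\RR_+|+2$. Together with his support estimate, the criterion of Ba\~nuelos, Hormozi and Volberg \cite[Theorem 3.4]{BHV} lowers this to $2(|\RR_+|+1)^{1/2}$. Interpolation and duality then bound $\|\bR\|_p$ for $p<2$, and $\|R_\xi\|_p$ for all $p$, by $C_p|\RR_+|^{|1/p-1/2|}$.

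Let $h$ be the largest Coxeter number and $r$ the largest rank of an irreducible component of $\RR$. Thus $h=2$ and $r=1$ for $\Z_2^n$, while $h=m$ and $r=2$ for the dihedral system $I_2(m)$, and $h\simeq r$ for $A_r$, $B_r$, $D_r$. Set
\[
\Lambda_p:=\min\{\log h,\ \log(1+\Theta_\kappa),\ p+\log r\}.
\]

\begin{atheorem}\label{thm:A}
For every root system, every multiplicity function and every $p\ge2$,
\[
\|\bR\|_p\le C\big(p+\sqrt p\,\Lambda_p\big).
\]
Moreover, $\|R_\xi\|_p\le C(p^*+\sqrt{p^*}\,\Lambda_{p^*})$ for every $1<p<\infty$ and every unit vector $\xi$.
\end{atheorem}

The second entry of $\Lambda_p$ improves the factor $\Theta_\kappa$ in \eqref{eq:DW} to its logarithm, and the other two entries do not involve $\kappa$. For $\Z_2^n$ we get $\|\bR\|_p\le Cp$ for all $n$ and $\kappa$. For $A_{n-1}$ with multiplicity $k$, the bound $2(p-1)\sqrt{1+kn}$ becomes $C(p+\sqrt p\log n)$. The new term cannot be avoided.

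\begin{atheorem}\label{thm:B}
For every root system and every $p\ge2$,
\[
\sup_{\kappa}\sup_{|\xi|=1}\|R_\xi\|_p\ge c\big(p+\sqrt p\,\min\{p,\log h\}\big).
\]
Consequently, if $r\le e^p$, then, with absolute constants,
\[
\sup_\kappa\|\bR\|_p\simeq p+\sqrt p\,\min\{p,\log h\}.
\]
\end{atheorem}

Taking a dihedral system with $h\ge e^p$ in Theorem \ref{thm:B}, and using $r\leq n$ in Theorem \ref{thm:A}, we obtain the following.

\begin{acorollary}\label{cor:C}
Let $n\ge2$ and $p\ge2$. With the supremum taken over all root systems in $\R^n$ and all multiplicity functions,
\[
c\,p^{3/2}\le\sup_{\RR,\kappa}\|\bR\|_p\le C\sqrt p\,(p+\log n).
\]
\end{acorollary}

Below $2$ the behavior of the vector is different.

\begin{atheorem}\label{thm:D}
Let $1<p<2$. For every root system in $\R^n$ and every multiplicity function,
\[
\|\bR\|_p\le C\,n^{1/p-1/2}(p'+\log n)^{3/2}.
\]
For $\Z_2^n$ with any constant multiplicity $k>0$, one has $\|\bR\|_p\ge c_{p,k}\,n^{1/p-1/2}$.
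\end{atheorem}

In the last example $\Theta_\kappa=\sqrt{1+2k}$ for every $n$, so no bound depending only on $p$ and $\Theta_\kappa$ can hold for $p<2$. The example is a Dunkl version of Lamberton's example on the Hamming cube; see \cite{LP,DIPV}.

One question remains. The natural final statement is that $\|\bR\|_p\le Cp^{3/2}$ for all $p\ge2$, all $\RR$ and all $\kappa$. Theorem \ref{thm:A} proves this unless $\RR$ has a component of type $A$, $B$ or $D$ and of rank larger than $e^p$. In that case we can neither prove nor disprove it; see Remark \ref{rem:open}.

The factor $\Theta_\kappa$ in \eqref{eq:DW} comes from comparing the Dunkl gradient pointwise with the carr\'e du champ. We make this comparison only for roots whose hyperplanes are \emph{near} the given point, in a sense which keeps its cost bounded. Those roots are then handled by martingale transforms, as in \cite{DW}. The \emph{far} roots form an operator of order zero on each orbit of the reflection group. On the orbit it resembles a discrete Hilbert transform, which accounts for $\Lambda_p$. Its size is absorbed by a Hardy inequality, which accounts for $\sqrt p$.

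For large multiplicities this Hardy inequality follows from a well-known vector field argument, based on the cancellation of three-body terms in the Calogero model; see \cite{HHLT,Vel} for related inequalities. For small multiplicities the full Hardy weight is not even locally integrable. The main new point is that the vector field can be truncated in such a way that every three-body term is nonnegative.

\subsection{Structure of the paper}
Section \ref{sec:setting} fixes the notation, and Section \ref{sec:prob} contains the two martingale estimates that we need. The near and far roots are constructed in Section \ref{sec:geometry}, together with the Hardy inequality. Theorem \ref{thm:A} is proved in Section \ref{sec:upper}, and Theorems \ref{thm:B} and \ref{thm:D} in Section \ref{sec:lower}.

\section{The Dunkl setting}\label{sec:setting}

We refer to \cite{Ros} and \cite[Section 2]{DW} for background. Let $\RR\subset\R^n$ be a nonempty reduced root system, not necessarily crystallographic or spanning. Let $G$ be the group generated by the reflections $\sigma_\alpha x=x-\ip\alpha x\alpha$, and let $\kappa\ge0$ be a $G$-invariant function on $\RR$. We identify $\alpha$ with $-\alpha$, so that $G$ acts on $\RR_+$. A point is \emph{regular} if it lies on no hyperplane $\alpha^\perp$. Put
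\[
w(x)=\prod_{\alpha\in\RR_+}|\ip\alpha x|^{2\kappa(\alpha)},\qquad dw=w\,dx,
\qquad
b(x)=\tfrac12\nabla\log w=\sum_{\alpha\in\RR_+}\frac{\kappa(\alpha)\,\alpha}{\ip\alpha x}.
\]
For a set $S=S(x)\subset\RR_+$, which may depend on the point, define
\[
\DD_Su(x):=\sum_{\alpha\in S(x)}\kappa(\alpha)\frac{u(x)-u(\sigma_\alpha x)}{\ip\alpha x}\,\alpha .
\]
The Dunkl gradient is $\nabla_\kappa=\nabla+\DD_{\RR_+}$, and $T_\xi u=\ip{\nabla_\kappa u}{\xi}$. Throughout, $\nabla$ is the Euclidean gradient in $x$. The Dunkl Laplacian and its carr\'e du champ are
\begin{align*}
\Delta_\kappa u&=\Delta u+2\ip b{\nabla u}-2\sum_{\alpha\in\RR_+}\kappa(\alpha)\frac{u-u\circ\sigma_\alpha}{\ip\alpha x^2},\\
\Gamma(u)&=|\nabla u|^2+\sum_{\alpha\in\RR_+}\kappa(\alpha)\frac{|u-u\circ\sigma_\alpha|^2}{\ip\alpha x^2}.
\end{align*}
The operators $T_\xi$ are skew-symmetric with respect to $dw$. Hence, if $F$ is smooth and $\Phi$ is $G$-invariant, Lipschitz and compactly supported, then
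\begin{equation}\label{eq:parts}
\int\Phi\,\Delta_\kappa F\,dw=-\int\ip{\nabla\Phi}{\nabla_\kappa F}\,dw=-\int\ip{\nabla\Phi}{\nabla F}\,dw.
\end{equation}
The second equality holds because the term indexed by $\alpha$ is odd under $\sigma_\alpha$.

\subsection{The Poisson semigroup and the Riesz transforms}
The heat semigroup $e^{t\Delta_\kappa}$ has a positive kernel and is contractive on every $L^p(dw)$. The Poisson extension of $f$ is
\[
U_f(\cdot,y)=\int_0^\infty\pi_y(t)\,e^{t\Delta_\kappa}f\,dt,
\qquad \pi_y(t)=\frac{y}{2\sqrt\pi}\,t^{-3/2}e^{-y^2/4t}.
\]
If $f$ is bounded, continuous and integrable, then $U_f$ is smooth for $y>0$, has boundary values $f$, and satisfies $(\partial_y^2+\Delta_\kappa)U_f=0$. Since $|y\,\partial_y\pi_y|\le C\pi_{y/2}$, we have, for scalar or vector-valued $g$,
\begin{equation}\label{eq:dy}
|y\,\partial_yU_g(x,y)|\le C\,U_{|g|}(x,y/2).
\end{equation}
We abbreviate $\iint F:=\int_0^\infty\int_{\R^n}F\,dw\,dy$. The operator $R_j$ is the Dunkl multiplier with symbol $-i\zeta_j/|\zeta|$. By Plancherel's theorem, $\|\bR\|_2=1$, $R_\xi^*=-R_\xi$, and
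\begin{equation}\label{eq:rep}
\int\ip{\bR f}{g}\,dw=4\iint y\,\ip{\nabla_\kappa U_f}{\partial_yU_g}
\end{equation}
for Schwartz functions $f:\R^n\to\R$ and $g:\R^n\to\R^n$.

\subsection{Partial sums of reflections}
We call $S$ \emph{equivariant} if $S(gx)=gS(x)$ for all $g\in G$ and all regular $x$.

\begin{lemma}\label{lem:CS}
Let $S$ be equivariant and suppose that $\|\sum_{\alpha\in S(x)}\kappa(\alpha)\alpha\otimes\alpha\|_{\mathrm{op}}\le A$. Then $|\DD_Su|^2\le A\,\Gamma(u)$. Moreover, for $p\ge2$ and regular $x$,
\[
\|\DD_Su\|_{\ell^p(Gx)}\le2\Big(A\sum_{\alpha\in S(x)}\frac{\kappa(\alpha)}{\ip\alpha x^2}\Big)^{1/2}\|u\|_{\ell^p(Gx)}.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $|\sum_S\kappa(\alpha)c_\alpha\alpha|^2\le A\sum_S\kappa(\alpha)|c_\alpha|^2$ for all scalars $c_\alpha$. This proves the first claim. By equivariance it also gives
\[
|\DD_Su(gx)|^2\le A\sum_{\alpha\in S(x)}\frac{\kappa(\alpha)}{\ip\alpha x^2}\,|u(gx)-u(g\sigma_\alpha x)|^2,\qquad g\in G.
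\]
Now apply the triangle inequality in $\ell^{p/2}(G)$.
\end{proof}

\section{The probabilistic set-up}\label{sec:prob}

We use the following facts from \cite{GY} and \cite[Section 3]{DW}. Let $X$ be the Dunkl process with generator $\frac12\Delta_\kappa$, started at a regular point $x$, and let $B$ be its Brownian part. Let $Y$ be an independent Brownian motion started at $\lambda>0$, let $\tau$ be the time at which $Y$ hits $0$, and put $Z=(X,Y)$. For nonnegative $\varphi$ and $F$,
\begin{equation}\label{eq:occ}
\begin{gathered}
\int\E^{(x,\lambda)}\varphi(X_\tau)\,dw(x)=\int\varphi\,dw,\\
\int\E^{(x,\lambda)}\!\int_0^\tau F(Z_t)\,dt\,dw(x)=2\iint(y\wedge\lambda)F.
\end{gathered}
\end{equation}
If $f$ is bounded, continuous and integrable, then $W^f_t:=U_f(Z_{t\wedge\tau})$ is a bounded martingale with terminal value $f(X_\tau)$. Its continuous part has differential $\ip{\nabla U_f}{dB}+\partial_yU_f\,dY$, and its predictable bracket satisfies $d\langle W^f\rangle=(\Gamma(U_f)+|\partial_yU_f|^2)\,dt$ up to time $\tau$.

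We also need two classical inequalities, valid for $p\ge2$. If $V$ is a continuous $\R^n$-valued martingale with $V_0=0$, and $W$ is a bounded real martingale with continuous predictable bracket, then
\begin{equation}\label{eq:BDG}
\|V_\infty\|_p\le C\sqrt p\,\big\|\langle V\rangle_\infty^{1/2}\big\|_p,
\qquad
\big\|\langle W\rangle_\infty^{1/2}\big\|_p\le\sqrt{p/2}\,\|W_\infty\|_p .
\end{equation}
The first is proved in \cite{Davis,CK} for real martingales, and the vector case reduces to dimension two by \cite{KS}. The second is the Garsia--Neveu lemma \cite[Chapter VI]{DM}.

The first lemma below is a bilinear form of the estimate underlying \eqref{eq:DW}. The second is the standard Littlewood--Paley inequality for powers of a harmonic function; compare \cite{Stein}.

\begin{lemma}\label{lem:near}
For $p\ge2$ and $f,g$ as in \eqref{eq:rep},
\[
\iint y\,|\partial_yU_g|\,\Gamma(U_f)^{1/2}\le Cp\,\|f\|_p\|g\|_{p'}.
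\]
\end{lemma}

\begin{proof}
Let $H=\Gamma(U_f)^{1/2}\partial_yU_g/|\partial_yU_g|$, with $H=0$ where $\partial_yU_g=0$, and put $V_t=\int_0^{t\wedge\tau}H(Z_{s-})\,dY_s$. This martingale is continuous and $\langle V\rangle\le\langle W^f\rangle$. By \eqref{eq:BDG},
\[
\E^{(x,\lambda)}|V_\tau|^p\le(Cp)^p\,\E^{(x,\lambda)}|f(X_\tau)|^p.
\]
Computing the covariation of $V$ and $W^g$ gives
\[
\E^{(x,\lambda)}\ip{V_\tau}{g(X_\tau)}=\E^{(x,\lambda)}\int_0^\tau\big(|\partial_yU_g|\,\Gamma(U_f)^{1/2}\big)(Z_t)\,dt .
\]
Integrate in $x$, use H\"older's inequality and \eqref{eq:occ}, and let $\lambda\to\infty$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $1<s<\infty$ and let $\varphi\ge0$ be bounded, continuous and integrable. Then
\[
\iint y\,\big|\nabla\big(U_\varphi^{s/2}\big)\big|^2\le\frac{s'}4\,\|\varphi\|_s^s.
\]
\end{lemma}

\begin{proof}
We may assume $\varphi\not\equiv0$, so that $U_\varphi>0$. Apply It\^o's formula to $(W^\varphi)^s$. The jump terms are nonnegative by convexity. After localization we get
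\[
\frac{s(s-1)}2\,\E^{(x,\lambda)}\int_0^\tau\big(U_\varphi^{s-2}|\nabla U_\varphi|^2\big)(Z_t)\,dt\le\E^{(x,\lambda)}\varphi(X_\tau)^s.
\]
Integrate in $x$, use \eqref{eq:occ}, and let $\lambda\to\infty$.
\end{proof}

\section{Near roots, far roots and a Hardy inequality}\label{sec:geometry}

In this section and the next we assume that $\kappa>0$ on $\RR$. There is no loss in doing so. Deleting the roots of multiplicity zero leaves a root system for which $h$ and $r$ are no larger. If no root is left, Theorem \ref{thm:A} follows from \eqref{eq:rep} and Lemma \ref{lem:near}.

\begin{proposition}\label{prop:geometry}
For every $K\ge2$ there are a measurable equivariant partition $\RR_+=\NN_K(x)\cup\FF_K(x)$, with $\NN_K(x)$ nondecreasing in $K$, and a $G$-invariant function $\beta_K\ge0$, such that the following hold at regular points $x$.
\begin{enumerate}
\item $\big\|\sum_{\alpha\in\NN_K(x)}\kappa(\alpha)\alpha\otimes\alpha\big\|_{\mathrm{op}}\le CK$.
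\item $K\sum_{\alpha\in\FF_K(x)}\kappa(\alpha)\ip\alpha x^{-2}\le C\beta_K(x)^2$.
\item $\|\DD_{\FF_K}u\|_{\ell^p(Gx)}\le C\Lambda_p\,\beta_K(x)\|u\|_{\ell^p(Gx)}$ for all $p\ge2$.
\item Either $\beta_K\equiv0$, or $1/\beta_K$ extends to a $(\sqrt2/K)$-Lipschitz function on $\R^n$.
\item $\int\beta_K^2v^2\,dw\le32\int|\nabla v|^2\,dw$ for all real $v\in C^1(\R^n)\cap L^2(dw)$.
\end{enumerate}
\end{proposition}

We call the roots in $\NN_K$ near and those in $\FF_K$ far. The construction is done separately on each $G$-orbit $\OO\subset\RR_+$. By the classification of finite reflection groups \cite{Hum}, an irreducible component contains at most two orbits, and each orbit is of one of three kinds.
\begin{itemize}
\item \emph{Bounded}: the root of $A_1$, the orbit $\{\sqrt2e_j\}$ of $B_\nu$ with $\nu\geq3$, or an orbit of $E_6$, $E_7$, $E_8$, $F_4$, $H_3$, $H_4$. Here $\|\sum_\OO\alpha\otimes\alpha\|_{\mathrm{op}}\le30$.
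\item \emph{Classical}: the roots $e_j-e_i$ of $A_{\nu-1}$, or the roots $e_j\pm e_i$ of $B_\nu$ or $D_\nu$, in a component of rank at least three.
\item \emph{Dihedral}: the normals to $m\ge2$ equally spaced lines in a component of rank two.
\end{itemize}

Let $k$ be the multiplicity of $\OO$, and put $b_\OO=k\sum_\OO\alpha/\ip\alpha x$. The product of the linear forms $\ip\alpha x$ over any union of orbits is a harmonic polynomial. Indeed, its Laplacian is odd under each of the corresponding reflections and has smaller degree. Applying this to one orbit and to two orbits, we find
\begin{equation}\label{eq:orth}
|b_\OO|^2=2k^2\sum_{\alpha\in\OO}\ip\alpha x^{-2},\qquad\ip{b_\OO}{b_{\OO'}}=0\quad(\OO\ne\OO').
\end{equation}

For each orbit we define its near and far roots and a $G$-invariant function $\beta_\OO$, and we check (1)--(3) for that orbit. In every case $\beta_\OO^2$ will be a finite, possibly empty, sum of terms $\delta^{-2}$, where $\delta\ge0$ is $(\sqrt2/K)$-Lipschitz. We also construct a vector field $\Xi_\OO$, smooth on the regular set and taking values in the span of the component, such that $Q_\OO:=\ip b{\Xi_\OO}$ satisfies
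\begin{equation}\label{eq:H}
\beta_\OO^2\le2Q_\OO,\qquad|\Xi_\OO|^2\le2Q_\OO,\qquad\dv\Xi_\OO\ge-Q_\OO.
\end{equation}

\subsection{Bounded orbits}\label{sub:bounded}
If $k<K$, all roots are near, and $\beta_\OO=0$, $\Xi_\OO=0$. If $k\ge K$, all roots are far, and
\begin{equation}\label{eq:heavy}
\beta_\OO^2=k^2\sum_{\alpha\in\OO}\ip\alpha x^{-2},\qquad\Xi_\OO=b_\OO .
\end{equation}
By \eqref{eq:orth}, $Q_\OO=|\Xi_\OO|^2=2\beta_\OO^2$ and $\dv\Xi_\OO=-Q_\OO/k$, which gives \eqref{eq:H}. Properties (1) and (2) are immediate, and (3) follows from Lemma \ref{lem:CS} with $A=30k$.

\subsection{Classical orbits}\label{sub:classical}
In type $A$ everything depends only on differences of coordinates, so we may compute in $\R^\nu$ in all cases. Let $s_1<\dots<s_\nu$ be the increasing rearrangement of the numbers $x_j$ in type $A$, and of the numbers $|x_j|$ in types $B$ and $D$. On each chamber, number the coordinates in this order. A root involving the coordinates $i<j$ has \emph{span} $j-i$. Put
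\[
D=\lceil K/k\rceil,\qquad\Sigma_\ell=\sum_{i=1}^{\nu-\ell}(s_{i+\ell}-s_i)^{-2},\qquad\beta_\OO^2=(kD)^2\,\Sigma_D,
\]
and declare a root far if its span is at least $D$. Rearrangement is a contraction for the Euclidean norm, so each function $(s_{i+D}-s_i)/(kD)$ is $(\sqrt2/K)$-Lipschitz.

\subsubsection{Proof of \textup{(1)--(3)}}
The roots of a given span $\ell$ satisfy
\[
\sum\alpha\otimes\alpha\le4I,\qquad\sum\ip\alpha x^{-2}\le2\Sigma_\ell.
\]
The first bound gives (1), since $4k(D-1)\le4K$. Let $\ell\ge D$ and $J=\lfloor\ell/D\rfloor\ge\ell/(2D)$. The gap $s_{i+\ell}-s_i$ is at least a sum of $J$ consecutive gaps of span $D$. By convexity, $(g_1+\dots+g_J)^{-2}\le J^{-3}\sum_j g_j^{-2}$. Each gap of span $D$ occurs for at most $J$ values of $i$, so $\Sigma_\ell\le J^{-2}\Sigma_D$. Therefore
\[
k^2\Sigma_\ell\le4\beta_\OO^2/\ell^2,\qquad\ell\ge D.
\]
Summing over $\ell\geq D$ and using $K\le kD$ proves (2). By Lemma \ref{lem:CS}, the roots of span $\ell$ contribute an operator of norm at most $C\beta_\OO/\ell$ on $\ell^p(Gx)$. If there are far roots, their total contribution is thus at most
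\begin{equation}\label{eq:spans}
C\beta_\OO\sum_{\ell=D}^{\nu-1}\frac1\ell\le C\beta_\OO\Big(1+\log\frac\nu D\Big).
\end{equation}
Now $\nu\le\min\{h,2r\}$ and $\nu/D\le k\nu\le\Theta_\kappa^2$, so (3) follows.

\subsubsection{The truncated vector field}
Let $t_j=x_j$ in type $A$ and $t_j=x_j^2$ in types $B$ and $D$. Then $t_1<\dots<t_\nu$, and $\mu_j:=|\nabla t_j|^2$ equals $1$ or $4t_j$, respectively. For $i<j$ put $z_{ij}=\nabla\log(t_j-t_i)$. This is the sum of $\alpha/\ip\alpha x$ over the one root, or the two orthogonal roots, involving $i$ and $j$. Hence $b_\OO=k\sum_{i<j}z_{ij}$ and
\[
-\dv z_{ij}=|z_{ij}|^2=\frac{\mu_i+\mu_j}{(t_j-t_i)^2}\ge\frac2{(s_j-s_i)^2}.
\]
Let $d=\lceil D/2\rceil$, so that $kd\ge K/2\ge1$. With $\chi_{ij}=\ind_{\{j-i\ge d\}}$, define
\[
\Xi_\OO=k\sum_{i<j}\chi_{ij}z_{ij},\qquad\mathsf Z=\sum_{i<j}\chi_{ij}|z_{ij}|^2.
\]
In type $B$, the field $b_{\OO'}$ of the second orbit is a multiple of $\sum_le_l/x_l$, which is orthogonal to every $z_{ij}$. Thus $Q_\OO=\ip{b_\OO}{\Xi_\OO}$ in all cases.

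Vectors $z_{ij}$ with disjoint pairs of indices are orthogonal. For $i<j<l$,
\[
A_{ijl}:=\ip{z_{ij}}{z_{il}}=\frac{\mu_i}{(t_j-t_i)(t_l-t_i)},\qquad
B_{ijl}:=\ip{z_{jl}}{z_{il}}=\frac{\mu_l}{(t_l-t_j)(t_l-t_i)}
\]
are nonnegative. Since $\mu_j$ is an affine function of $t_j$,
\[
\ip{z_{ij}}{z_{jl}}=-\frac{\mu_j}{(t_j-t_i)(t_l-t_j)}=-A_{ijl}-B_{ijl}.
\]
Expanding the inner products gives
\begin{align*}
k^{-2}Q_\OO&=\mathsf Z+\sum_{i<j<l}\big[(\chi_{il}-\chi_{jl})A_{ijl}+(\chi_{il}-\chi_{ij})B_{ijl}\big],\\
k^{-2}|\Xi_\OO|^2&=\mathsf Z+2\sum_{i<j<l}\big[\chi_{ij}(\chi_{il}-\chi_{jl})A_{ijl}+\chi_{jl}(\chi_{il}-\chi_{ij})B_{ijl}\big].
\end{align*}
Every term is nonnegative, because $\chi_{il}\ge\max\{\chi_{ij},\chi_{jl}\}$. In particular $|\Xi_\OO|^2\le2Q_\OO$.

Fix a pair with $l-i\ge d$. Each of the $d-1$ indices $j$ with $0<l-j<d$ contributes $A_{ijl}\ge\mu_i/(t_l-t_i)^2$ to the first sum. Each of the $d-1$ indices with $0<j-i<d$ contributes $B_{ijl}\ge\mu_l/(t_l-t_i)^2$. These contributions add up to at least $(d-1)|z_{il}|^2$. Hence
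\[
Q_\OO\ge k^2d\,\mathsf Z,\qquad\dv\Xi_\OO=-k\mathsf Z\ge-\frac{Q_\OO}{kd}\ge-Q_\OO.
\]
Finally, keep in $\mathsf Z$ only the pairs with $i\le\nu-D$ and $d\le j-i\le D$. This gives $\mathsf Z\ge2(D-d+1)\Sigma_D\ge D\Sigma_D$, and so $Q_\OO\ge\beta_\OO^2/2$. We have proved \eqref{eq:H}.

\subsection{Dihedral orbits}\label{sub:dihedral}
Let $x'$ be the projection of $x$ on the plane of the component, and let $e$, $e^\perp$ be the radial and angular unit vectors at $x'$. Let $\psi_\alpha\in(-\pi/2,\pi/2]$ be the signed angle from the line $\alpha^\perp$ to $x'$. Then
\begin{equation}\label{eq:polar}
\ip\alpha x^2=2|x'|^2\sin^2\psi_\alpha,\qquad\frac{\alpha}{\ip\alpha x}=\frac{e+\cot\psi_\alpha\,e^\perp}{|x'|}.
\end{equation}

If $k\ge K$, all roots are far and we use \eqref{eq:heavy}. Properties (1), (2) and \eqref{eq:H} hold as before. By \eqref{eq:polar}, $\sqrt2\,\beta_\OO=|b_\OO|\ge km/|x'|$.

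If $k<K$, a root is near when $|\psi_\alpha|<\pi K/(km)$. The angles are spaced by $\pi/m$, so at most $2K/k+1\le3K/k$ roots are near. This gives (1). If $km<2K$ there are no far roots, and we put $\beta_\OO=0$, $\Xi_\OO=0$. Otherwise we put
\[
\beta_\OO=\frac{km}{|x'|},\qquad\Xi_\OO=\frac{km\,x'}{|x'|^2}.
\]
Then $\dv\Xi_\OO=0$ and $Q_\OO\ge\beta_\OO^2=|\Xi_\OO|^2$, which gives \eqref{eq:H}. Property (2) follows from \eqref{eq:polar} and
\[
\sum_{\alpha\text{ far}}\psi_\alpha^{-2}\le\frac{2m^2}{\pi^2}\sum_{j\ge0}\Big(\frac Kk+j\Big)^{-2}\le\frac{4m^2k}{\pi^2K}.
\]

It remains to prove (3) when there are far roots. In both cases $km/|x'|\le\sqrt2\,\beta_\OO$. By \eqref{eq:polar}, the radial component of the operator has norm at most $2km/|x'|$ on $\ell^p(Gx)$, which is acceptable.

For the angular component, list the angles as $\psi_j=\pi(j+\vartheta)/m$, where $|\vartheta|\le1/2$ and $j$ runs over $m$ consecutive integers. Let $\rho\in G$ be the rotation by $2\pi/m$, and let $\sigma_0$ be the reflection with index $j=0$ at $x$. The angles $\psi_j$ are the same at all points $\rho^lx$, and the angular component at $\rho^lx$ equals
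\[
\frac k{|x'|}\sum_jc_j\big(u(\rho^lx)-u(\rho^{l-j}\sigma_0x)\big),\qquad c_j:=\ind_{\{j\text{ far}\}}\cot\psi_j .
\]
The set $Gx$ is a union of $\rho$-orbits, and $\sigma_0$ permutes them. Also, $|\sum_jc_j|$ is at most the norm $\|c\|_*$ of convolution with $(c_j)$ on $\ell^p(\Z/m\Z)$. So the angular component has norm at most $2k\|c\|_*/|x'|$.

The index $j=0$ is far only when $k\ge K$, and then $k|c_0|/|x'|\le\sqrt2\,\beta_\OO$. For $j\ne0$ we have $\cot\psi_j=m/(\pi j)+O(1+m/j^2)$. With $D=\lceil K/k\rceil$, the set of nonzero far indices differs from $\{D\le|j|\le m/2\}$ by a bounded number of elements. Up to an error of $\ell^1$ norm $O(m)$, the remaining kernel is therefore $m/\pi$ times
\[
\mathsf h_j=j^{-1}\ind_{\{D\le|j|\le m/2\}}.
\]
It suffices to show that $\|\mathsf h\|_*\le C\Lambda_p$.

First, $\|\mathsf h\|_*\le\|\mathsf h\|_{\ell^1}\le C\log(2+m/D)$, where $m\le h$ and $m/D\le km\le\Theta_\kappa^2$. Second, convolution with $j^{-1}\ind_{\{j\ne0\}}$ has norm at most $Cp$ on $\ell^p(\Z)$, by M.~Riesz's theorem; see \cite{BK} for the exact norm. The same bound holds for the kernel $j^{-1}(1-|j|/(J+1))_+$, which is an average of modulations of the previous one against the Fej\'er kernel. This kernel differs from $j^{-1}\ind_{\{1\le|j|\le J\}}$ by at most $2$ in $\ell^1$. Hence convolution with $\mathsf h$ has norm at most $Cp$ on $\ell^p(\Z)$. Testing on long truncations of periodic sequences gives $\|\mathsf h\|_*\le Cp$. The two bounds together prove (3).

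\subsection{Completion of the proof}

\begin{proof}[Proof of Proposition \ref{prop:geometry}]
Take the union of the near sets over all orbits. By construction it is equivariant and nondecreasing in $K$. Put
\[
\beta_K^2=\sum_\OO\beta_\OO^2,\qquad\Xi=\sum_\OO\Xi_\OO,\qquad Q=\ip b\Xi=\sum_\OO Q_\OO.
\]
Different components are orthogonal, and each contains at most two orbits. This gives (1), and it gives $|\DD_{\FF_K}u|^2\le2\sum_\OO|\DD_{\FF_K\cap\OO}u|^2$. Property (3) follows from the triangle inequality in $\ell^{p/2}$, and (2) follows by summation. For (4), note that $(\delta_i)\mapsto(\sum_i\delta_i^{-2})^{-1/2}$ is $1$-Lipschitz for the supremum norm, since its partial derivatives are nonnegative with sum at most $1$.

To prove (5), we use \eqref{eq:H} in the form
\[
\beta_K^2\le2Q,\qquad|\Xi|^2\le4Q,\qquad\dv\Xi\ge-Q.
\]
Let $\eta$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\eta_\varepsilon=\eta(w/\varepsilon)$. Since $\nabla w=2wb$ and $Q\ge0$,
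\[
w^{-1}\dv(w\eta_\varepsilon\Xi)=\eta_\varepsilon(\dv\Xi+2Q)+2\frac w\varepsilon\,\eta'\Big(\frac w\varepsilon\Big)Q\ge\eta_\varepsilon Q.
\]
If $v\in C_c^1(\R^n)$, then $v^2\eta_\varepsilon$ has compact support in the regular set. Integrating by parts,
\[
\int\eta_\varepsilon Qv^2\,dw\le-2\int\eta_\varepsilon v\ip{\Xi}{\nabla v}\,dw
\le4\Big(\int\eta_\varepsilon Qv^2\,dw\Big)^{1/2}\|\nabla v\|_2.
\]
Letting $\varepsilon\to0$ gives $\int Qv^2\,dw\le16\|\nabla v\|_2^2$. For $v\in C^1\cap L^2(dw)$, multiply by a cutoff at scale $R$ and let $R\to\infty$.
\end{proof}

\section{Multiplicity-free upper bounds}\label{sec:upper}

Let $1<s<\infty$ and let $\varphi$ be as in Lemma \ref{lem:energy}. Apply Proposition \ref{prop:geometry}(5) to $v=U_\varphi(\cdot,y)^{s/2}$ for each $y>0$. Together with Lemma \ref{lem:energy}, this gives
\begin{equation}\label{eq:hardyU}
\iint y\,\beta_K^2\,U_\varphi^s\le8s'\,\|\varphi\|_s^s .
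\end{equation}
This will control the factor containing $f$ in \eqref{eq:rep}. For the factor containing $g$ we use, in addition, the slow variation of $\beta_K$.

\subsection{The dual estimate}

\begin{lemma}\label{lem:dual}
Let $p\ge4$, $q=p'$ and $2\le K\le p$, and suppose that $\beta:=\beta_K\not\equiv0$. Then, for $g$ as in \eqref{eq:rep},
\[
\iint y\,\beta^{2-q}|\partial_yU_g|^q\le\frac{Cp}{\sqrt K}\,\|g\|_q^q .
\]
\end{lemma}

\begin{proof}
Normalize $\|g\|_q=1$. By \eqref{eq:dy}, a change of variables and Fatou's lemma, it suffices to prove
\begin{equation}\label{eq:goal}
\iint\frac{(y\beta)^{2-q}}{y}\,F\le\frac{Cp}{\sqrt K},\qquad F(x,y):=U_{|g|}(x,y+\varepsilon)^q,
\end{equation}
uniformly in $\varepsilon>0$. The function $F$ is smooth up to $y=0$, and $(\partial_y^2+\Delta_\kappa)F\ge0$ by convexity. Apply \eqref{eq:hardyU} and Lemma \ref{lem:energy} with $s=q$ and $\varphi=U_{|g|}(\cdot,\varepsilon)$. Since $|\nabla F|=2F^{1/2}|\nabla F^{1/2}|$, the Cauchy--Schwarz inequality gives
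\begin{equation}\label{eq:two}
\iint y\beta^2F\le Cp,\qquad\iint y\beta\,|\nabla F|\le Cp.
\end{equation}
Where $y\beta\ge\sqrt K$ we have $(y\beta)^{2-q}/y\le y\beta^2/\sqrt K$. So this region contributes at most $Cp/\sqrt K$ to \eqref{eq:goal}.

For the other region, define a bounded concave function $\omega$ and a test function $\Phi$ by
\[
\omega(0)=0,\qquad\omega'(s)=\int_s^\infty t^{1-q}\ind_{\{t<\sqrt K\}}\,dt,\qquad\Phi(x,y)=\frac{\omega(y\beta(x))}{\beta(x)}.
\]
Since $1<q\le4/3$, we have $\omega'(0)\le2\sqrt K$. The function $\Phi$ is $G$-invariant and Lipschitz in $x$, and
\[
0\le\Phi\le2\sqrt K\,y,\qquad0\le\partial_y\Phi\le2\sqrt K,\qquad-\partial_y^2\Phi=\frac{(y\beta)^{2-q}}y\,\ind_{\{y\beta<\sqrt K\}}.
\]
With $s=y\beta$ we have $\nabla\Phi=(\omega(s)-s\omega'(s))\nabla(1/\beta)$ and $0\le\omega(s)-s\omega'(s)\le2\sqrt K s$. By Proposition \ref{prop:geometry}(4),
\[
|\nabla\Phi|\le\frac{3\,y\beta}{\sqrt K}.
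\]

Let $0\le\zeta_R\le1$ be a radial cutoff, equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge2R$, with $|\nabla\zeta_R|\le C/R$. Multiply $(\partial_y^2+\Delta_\kappa)F\ge0$ by $\zeta_R\Phi$ and integrate over $0<y<T$. Integrate by parts twice in $y$, and use \eqref{eq:parts} in $x$. Dropping a boundary term of favorable sign, we obtain
\begin{multline*}
\int_0^T\!\!\int\zeta_R(-\partial_y^2\Phi)F\,dw\,dy\\
\le2\sqrt K\int F(x,0)\,dw+\int\zeta_R\,(\Phi\,\partial_yF)(x,T)\,dw+\iint|\nabla(\zeta_R\Phi)|\,|\nabla F|.
\end{multline*}
The first term on the right is at most $2\sqrt K$. The second tends to $0$ as $T\to\infty$. Indeed, $\Phi\le\|\omega\|_\infty/\beta$ is bounded on the support of $\zeta_R$, and $\partial_yF=O(1/T)$ uniformly by \eqref{eq:dy}.

Since $1/\beta$ grows at most linearly, $|\nabla\zeta_R|$ is bounded by a multiple of $\beta\,\ind_{\{|x|\ge R\}}$, uniformly in $R\ge1$. By \eqref{eq:two} and dominated convergence, $\iint\Phi\,|\nabla\zeta_R|\,|\nabla F|\to0$ as $R\to\infty$. Therefore
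\[
\iint(-\partial_y^2\Phi)F\le2\sqrt K+\frac3{\sqrt K}\iint y\beta\,|\nabla F|\le\frac{Cp}{\sqrt K},
\]
where we used $K\le p$. This proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:far}
Let $p\ge4$ and $2\le K\le p$. Suppose that $S$ is measurable and that, for all $u$ and all regular $x$,
\[
\|\DD_Su\|_{\ell^p(Gx)}\le A\,\beta_K(x)\|u\|_{\ell^p(Gx)}.
\]
Then, for $f,g$ as in \eqref{eq:rep},
\[
\iint y\,|\DD_SU_f|\,|\partial_yU_g|\le\frac{CAp}{\sqrt K}\,\|f\|_p\|g\|_{p'}.
\]
\end{lemma}

\begin{proof}
We may assume that $\beta=\beta_K\not\equiv0$. Put $q=p'$. Since $(2-p)/p+(2-q)/q=0$, H\"older's inequality bounds the left-hand side by
\[
\Big(\iint y\,\beta^{2-p}|\DD_SU_f|^p\Big)^{1/p}\Big(\iint y\,\beta^{2-q}|\partial_yU_g|^q\Big)^{1/q}.
\]
Both $\beta$ and $dw$ are $G$-invariant, so we may average the first integrand over orbits and use the hypothesis. By \eqref{eq:hardyU}, the first factor is at most
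\[
A\Big(\iint y\,\beta^2U_{|f|}^p\Big)^{1/p}\le CA\|f\|_p.
\]
The second factor is estimated by Lemma \ref{lem:dual}, since $p/\sqrt K\ge1$.
\end{proof}

\subsection{Summation over scales}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Assume first that $p\ge4$, and choose $J$ with $2^J\le p<2^{J+1}$. With $S_i=\NN_{2^{i+1}}\cap\FF_{2^i}$, we have
\[
\nabla_\kappa=(\nabla+\DD_{\NN_2})+\sum_{i=1}^{J-1}\DD_{S_i}+\DD_{\FF_{2^J}}.
\]
We insert this in \eqref{eq:rep} and estimate each part, with $\|f\|_p=\|g\|_{p'}=1$.

By Proposition \ref{prop:geometry}(1) and Lemma \ref{lem:CS}, $|(\nabla+\DD_{\NN_2})U_f|\le C\,\Gamma(U_f)^{1/2}$. By Lemma \ref{lem:near}, the first part contributes at most $Cp$.

For $S_i$, apply Proposition \ref{prop:geometry}(1) with $K=2^{i+1}$ and Proposition \ref{prop:geometry}(2) with $K=2^i$. Lemma \ref{lem:CS} then shows that the hypothesis of Lemma \ref{lem:far} holds with $K=2^i$ and $A=C$. So $S_i$ contributes at most $Cp\,2^{-i/2}$, and these terms sum to at most $Cp$.

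For the last part, Proposition \ref{prop:geometry}(3) allows us to use Lemma \ref{lem:far} with $K=2^J$ and $A=C\Lambda_p$. The contribution is at most $C\sqrt p\,\Lambda_p$.

Duality and density now give the vector estimate for real $f$, and hence for complex $f$ after doubling the constant. For $2\le p\le4$, interpolate between $p=2$ and $p=4$, noting that $\Lambda_4\le2\Lambda_p$. The scalar estimate follows from $|R_\xi f|\le|\bR f|$ when $p\ge2$, and from $R_\xi^*=-R_\xi$ when $p<2$.
\end{proof}

\begin{remark}\label{rem:open}
The term $\log r$ enters the proof only through the triangle inequality over the spans in \eqref{eq:spans}. If Proposition \ref{prop:geometry}(3) held for classical orbits with $Cp$ in place of $C\Lambda_p$, the same proof would give $\|\bR\|_p\le Cp^{3/2}$ for all root systems. We do not know whether it does. For fixed $p>2$, interpolating Theorem \ref{thm:A} at a large exponent with $\|\bR\|_2=1$ gives
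\[
\|\bR\|_p\le C_{p,\varepsilon}\big(\log(2+r)\big)^{1-2/p+\varepsilon},\qquad\varepsilon>0,
\]
uniformly in $n$, $\RR$ and $\kappa$.
\end{remark}

\section{Lower bounds and the range $1<p<2$}\label{sec:lower}

In this section $\kappa$ may vanish on some roots. Let $u\in C_c^\infty(\R^n)$. We have
\[
(-\Delta_\kappa)^{1/2}u=\frac1{2\sqrt\pi}\int_0^\infty(u-e^{t\Delta_\kappa}u)\,\frac{dt}{t^{3/2}},
\qquad
\|u-e^{t\Delta_\kappa}u\|_p\le\min\{2\|u\|_p,\,t\|\Delta_\kappa u\|_p\}.
\]
Since $\nabla_\kappa u=-\bR(-\Delta_\kappa)^{1/2}u$, integration in $t$ gives
\begin{equation}\label{eq:moment}
\|\nabla_\kappa u\|_p\le2\|\bR\|_p\,\|u\|_p^{1/2}\|\Delta_\kappa u\|_p^{1/2}.
\end{equation}
The same inequality holds with $T_\xi$ and $R_\xi$ in place of $\nabla_\kappa$ and $\bR$.

\subsection{Large multiplicities}

\begin{proposition}\label{prop:lower}
Let $\kappa\not\equiv0$, let $b$ be the associated vector field, and let $R_\xi^{(t)}$ be the Riesz transform for the multiplicity $t\kappa$. For $1<p<\infty$, $|\xi|=1$ and regular $x$,
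\[
\liminf_{t\to\infty}\|R_\xi^{(t)}\|_p\ge\frac{\sqrt{pp'}}{4|b(x)|}
\bigg(\sum_{\alpha\in\RR_+}\Big|\kappa(\alpha)\frac{\ip\alpha\xi}{\ip\alpha x}\Big|^{p'}\bigg)^{1/p'}.
\]
\end{proposition}

\begin{proof}
Let $\varphi\ne0$ be smooth and supported in a small ball $\Omega$ around $x$ whose closure lies in the open chamber of $x$. Let $(c_\alpha)_{\alpha\in\RR_+}$ be real, with $\sum|c_\alpha|^p=1$. The weight for $t\kappa$ is $w^t$. Put
\[
v=w^{-t/p}\varphi,\qquad u=\sum_{\alpha\in\RR_+}c_\alpha\,v\circ\sigma_\alpha.
\]
The sets $g\Omega$, $g\in G$, are disjoint, so $\|u\|_{L^p(w^tdx)}=\|\varphi\|_{L^p(dx)}$. Since $\nabla w^{-t/p}=-(2t/p)w^{-t/p}b$,
\[
\Delta_{t\kappa}v=\Big(\frac{4t^2}{p^2}-\frac{4t^2}p\Big)|b|^2v+E_t=-\frac{4t^2}{pp'}|b|^2v+E_t,
\qquad\|E_t\|_{L^p(w^tdx)}=O(t).
\]
Here $E_t$ includes all the reflection terms. As $\Delta_{t\kappa}$ commutes with $G$, it follows that
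\[
\|\Delta_{t\kappa}u\|_{L^p(w^tdx)}=\frac{4t^2}{pp'}\,\big\||b|^2\varphi\big\|_{L^p(dx)}+O(t).
\]
On $\Omega$ we have $u=0$ and $u\circ\sigma_\alpha=c_\alpha v$. Hence, for the multiplicity $t\kappa$,
\[
T_\xi u(z)=-t\,v(z)\sum_{\alpha\in\RR_+}c_\alpha\kappa(\alpha)\frac{\ip\alpha\xi}{\ip\alpha z},\qquad z\in\Omega.
\]
Insert these three formulas in the scalar form of \eqref{eq:moment}, divide by $t$, and let $t\to\infty$. Then shrink $\Omega$ to $x$ and optimize over $(c_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $\kappa=0$ we have $\|R_\xi\|_p=\cot(\pi/2p)\ge cp$ by \cite{IM}. This proves the lower bound when $h\le30$. Let $h>30$, and fix a component with Coxeter number $h$. It is dihedral or of type $A$, $B$ or $D$. Let $J$ be the largest even integer not exceeding $\min\{h/4,e^p\}$. Then $J\geq6$, $J^{1/p}\le e$ and $\log J\ge c\min\{p,\log h\}$. It suffices to make the right-hand side in Proposition \ref{prop:lower} at least $c\sqrt p\log J$.

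Suppose that the component is $I_2(h)$. Take $\kappa=1$ on it and $\kappa=0$ elsewhere. Let $x'$ be a unit vector bisecting a chamber, and let $\xi=e^\perp$. By symmetry and \eqref{eq:polar}, $|b(x)|=h$. The numbers $\ip\alpha\xi/\ip\alpha x$ include
\[
\cot\frac{(2j-1)\pi}{2h}\ge\frac h{4j},\qquad1\le j\le J.
\]
By H\"older's inequality their $\ell^{p'}$ norm is at least $J^{-1/p}\sum_{j\le J}h/(4j)\ge ch\log J$, as required.

Suppose that the component is $A_{\nu-1}$, $B_\nu$ or $D_\nu$. Then $\nu\ge h/2\geq J$. Take $\kappa=1$ on its classical orbit and $\kappa=0$ elsewhere. Let $x_j=j$ for $j\le J$ and $x_j=jL$ for $j>J$; in type $A$, project this point on the span of the roots. For large $L$, \eqref{eq:orth} gives $|b(x)|^2\le CJ$. Take $\xi=J^{-1/2}\sum_{j\le J}(-1)^je_j$. If $\alpha=e_j-e_i$ with $i<j\le J$ and $j-i$ odd, then
\[
\Big|\frac{\ip\alpha\xi}{\ip\alpha x}\Big|=\frac{2}{\sqrt J\,(j-i)}.
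\]
There are at most $J^2$ such roots, and these numbers sum to at least $c\sqrt J\log J$. Their $\ell^{p'}$ norm is therefore at least $cJ^{-2/p}\sqrt J\log J\ge c\,e^{-2}\sqrt J\log J$, as required.

Finally, if $r\le e^p$, then $\Lambda_p\le\min\{\log h,2p\}$. So Theorem \ref{thm:A} gives the matching upper bound.
\end{proof}

\subsection{The Riesz vector below $2$}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Define $s\in(1,p)$ by $s'=p'+\log n+2$. Theorem \ref{thm:A} gives $\|R_\xi\|_s\le C(s')^{3/2}$ for every unit vector $\xi$. The average of $|R_\xi f(x)|$ over the unit sphere is at least $c\,n^{-1/2}|\bR f(x)|$. By Minkowski's inequality,
\[
\|\bR\|_s\le C\sqrt n\,(s')^{3/2}.
\]
Interpolate with $\|\bR\|_2=1$. The interpolation parameter is
\[
\vartheta=\frac{1-2/p'}{1-2/s'}\le\min\Big\{1,\ \frac2p-1+\frac4{s'}\Big\}.
\]
Since $n^{2/s'}\le e^2$, the upper bound follows.

Now let $\RR_+=\{\sqrt2e_1,\dots,\sqrt2e_n\}$ and $\kappa\equiv k$. The measure $dw$ is a product of $n$ copies of a measure on $\R$. Fix $\varphi\in C_c^\infty(0,\infty)$ with $L^p$ norm $1$ for that measure, and put $u(x)=\prod_j\varphi(x_j)$. Then $\|u\|_p=1$. Also $\|\Delta_\kappa u\|_p\le C_{p,k}\,n$, because $\Delta_\kappa$ is a sum of $n$ one-dimensional operators. On the orthant where $x_j$ is the only negative coordinate,
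\[
T_{e_j}u(x)=-k\,\frac{\varphi(-x_j)}{x_j}\prod_{i\ne j}\varphi(x_i).
\]
These $n$ orthants are disjoint, so $\|\nabla_\kappa u\|_p\ge c_{p,k}\,n^{1/p}$. The lower bound follows from \eqref{eq:moment}.
\end{proof}

\begin{remark}
If $\bR$ has weak type $(1,1)$ with constant $A$, then Marcinkiewicz interpolation gives $\|\bR\|_p\le C_pA^{2/p-1}$ for $1<p<2$. By Theorem \ref{thm:D}, $A\ge c_k\sqrt n$ for $\Z_2^n$ with multiplicity $k>0$. Thus the dependence on the number of roots in \cite{Muk} cannot be removed, and the constant $2(|\RR_+|+1)^{1/2}$ mentioned in the introduction has the correct order in this case.
\end{remark}

\section*{AI disclosure}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AS} B.~Amri and M.~Sifi, \emph{Riesz transforms for Dunkl transform}, Ann. Math. Blaise Pascal \textbf{19} (2012), 247--262.

\bibitem{BHV} R.~Ba\~nuelos, M.~Hormozi and A.~Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

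\bibitem{BK} R.~Ba\~nuelos and M.~Kwa\'snicki, \emph{On the $\ell^p$-norm of the discrete Hilbert transform}, Duke Math. J. \textbf{168} (2019), 471--504.

\bibitem{CK} E.~Carlen and P.~Kr\'ee, \emph{$L^p$ estimates on iterated stochastic integrals}, Ann. Probab. \textbf{19} (1991), 354--368.

\bibitem{Davis} B.~Davis, \emph{On the $L^p$ norms of stochastic integrals and other martingales}, Duke Math. J. \textbf{43} (1976), 697--704.

\bibitem{DM} C.~Dellacherie and P.-A.~Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{DW} F.~D'Emilio and B.~D.~Wick, \emph{Martingale transforms and compensated Bellman estimates for Dunkl Riesz transforms}, arXiv:2609.12117.

\bibitem{DIPV} K.~Domelevo, P.~Ivanisvili, S.~Petermichl and A.~Volberg, \emph{Dimension-free bounds for Riesz transforms on the Hamming cube via a Bellman function}, arXiv:2606.20289.

\bibitem{Dunkl} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

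\bibitem{GY} L.~Gallardo and M.~Yor, \emph{A chaotic representation property of the multidimensional Dunkl processes}, Ann. Probab. \textbf{34} (2006), 1530--1549.

\bibitem{GV} R.~F.~Gundy and N.~Th.~Varopoulos, \emph{Les transformations de Riesz et les int\'egrales stochastiques}, C. R. Acad. Sci. Paris S\'er. A \textbf{289} (1979), 13--16.

\bibitem{Hejna} A.~Hejna, \emph{Dimension-free $L^p$ estimates for vectors of Riesz transforms in the rational Dunkl setting}, arXiv:2110.15735.

\bibitem{HHLT} M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof, A.~Laptev and J.~Tidblom, \emph{Many-particle Hardy inequalities}, J. Lond. Math. Soc. \textbf{77} (2008), 99--114.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{IM} T.~Iwaniec and G.~Martin, \emph{Riesz transforms and related singular integrals}, J. Reine Angew. Math. \textbf{473} (1996), 25--57.

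\bibitem{KS} O.~Kallenberg and R.~Sztencel, \emph{Some dimension-free features of vector-valued martingales}, Probab. Theory Related Fields \textbf{88} (1991), 215--247.

\bibitem{LP} F.~Lust-Piquard, \emph{Riesz transforms associated with the number operator on the Walsh system and the fermions}, J. Funct. Anal. \textbf{155} (1998), 263--285.

\bibitem{Muk} S.~Mukherjee, \emph{Dimension free weak-type endpoint estimates for the vectors of the Dunkl--Riesz transform}, arXiv:2609.08492.

\bibitem{OSS} Y.~Ouyang, D.~Spector and C.~B.~Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Ros} M.~R\"osler, \emph{Dunkl operators: theory and applications}, Lecture Notes in Math. 1817, Springer, 2003, 93--135.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton University Press, 1970.

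\bibitem{TX} S.~Thangavelu and Y.~Xu, \emph{Riesz transform and Riesz potentials for Dunkl transform}, J. Comput. Appl. Math. \textbf{199} (2007), 181--195.

\bibitem{Vel} A.~Velicu, \emph{Hardy-type inequalities for Dunkl operators with applications to many-particle Hardy inequalities}, arXiv:1901.08866.

\end{thebibliography}

\end{document}
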